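\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of Freiman's theorem]{A short proof of Freiman's theorem in an arbitrary abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Ruzsa proved that a finite subset $A$ of an abelian group with $|A+A| \leq K|A|$ lies in a coset progression of dimension $d(K)$ and size $f(K)|A|$. We give a short, self-contained proof, with $d(K) = O(K)$ and $f(K) = \exp(O(K^3))$. One trace estimate takes the place of the usual sumset inequalities, covering lemmas and models.
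\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G$ be an abelian group, finite or infinite, and let $A \subseteq G$ be finite and non-empty. Write $A+A = \{a+b : a,b \in A\}$. We say that $A$ has \emph{doubling at most $K$} if $|A+A| \leq K|A|$; necessarily $K \geq 1$.

A \emph{progression} of dimension $d \geq 0$ is a set
\[ P = \{x_0 + l_1x_1 + \dots + l_dx_d : l_j \in I_j\}, \]
where the $x_j$ lie in $G$ and the $I_j$ are finite intervals of integers. It is \emph{proper} if different tuples $(l_1,\dots,l_d)$ give different elements. A \emph{coset progression} of dimension $d$ is a set $P+H$, where $P$ is a proper progression of dimension $d$, $H$ is a subgroup, and each element of $P+H$ has only one expression as $p+h$. Its \emph{size} is $|P+H|$.

Freiman \cite{freiman} showed that a set of integers with small doubling is a dense subset of a progression of small dimension. Green and Ruzsa \cite{gr} extended this to every abelian group: a set with doubling at most $K$ lies in a coset progression of dimension at most $CK^4\log(K+2)$ and size at most $\exp(CK^4\log^2(K+2))|A|$. The purpose of this paper is to give a simple proof of their theorem, in the following stronger form.

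\begin{theorem}\label{mainthm}
If $A \subseteq G$ has doubling at most $K$, then some coset progression of dimension at most $32K$ and size at most $\exp(10^4K^3)|A|$ contains $A$.
\end{theorem}

The point is the proof rather than the bounds. Work of Schoen \cite{schoen} and Sanders \cite{sanders-br,sanders-survey} has lowered the exponent $4$ of Green and Ruzsa to $1+o(1)$, and a linear bound for the dimension was obtained by Cwalina and Schoen \cite{cs}. See Raghavan \cite{raghavan} for more recent quantitative progress.

The argument of \cite{gr} builds on Ruzsa \cite{ruzsa} and Chang \cite{chang}. It moves $A$ to a dense model, finds a Bohr set in $2A-2A$ by the methods of Bogolyubov and Chang, applies Minkowski's second theorem, and returns to $A$ using a covering lemma and the Pl\"unnecke--Ruzsa inequalities. Another proof is given in \cite[Chapter 5]{tv}.

The closest earlier work is that of Sanders \cite{sanders-lca,sanders-survey}, which needs no model. There the Pl\"unnecke--Ruzsa inequalities and a covering lemma show that the iterated sumsets of $A$ grow polynomially. High moments of the Fourier transform then place $A$ inside a small Bohr set, whose dimension is controlled by a further growth argument. The outcome in \cite{sanders-survey} is a convex coset progression, and more geometry of numbers (see \cite{tv-john}) is needed to reach a proper progression.

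We adopt Sanders's plan of enclosing $A$ in a Bohr set defined by characters which are close to $1$ on $A$. Such characters also underlie the modelling argument of \cite{gr}. What differs is the way in which they are found and their dimension is bounded. In outline, the proof runs as follows.

\textbf{Step 1} (A trace bound). Averaging a function on $A+A$ over a translate $a+A$ is a linear functional of norm at most $\sqrt K$. Consequently, functions which are controlled by these averages are controlled by boundedly many coordinates (\S\ref{sec2}).

\textbf{Step 2} (Many characters). Step 1 applies to the difference of two characters at which $A$ has a large Fourier coefficient. By the pigeonhole principle, many such characters nearly agree on all of $A$ (\S\ref{sec3}).

\textbf{Step 3} (Lifting). The arguments of their quotients map $A$ into a lattice. A box around the image, in a reduced basis, gives the coset progression, which is automatically proper (\S\S\ref{sec4}--\ref{sec5}).

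The first two steps are the new part of the argument, and they yield the next proposition. Let $\widehat G$ be the compact group of characters of $G$, with Haar probability measure $m$, and put
\[ \Gamma_\epsilon := \{\gamma \in \widehat G : |\gamma(a)-1| \leq \epsilon \text{ for all } a \in A\}. \]
Arguments of complex numbers are taken in $(-\pi,\pi]$.

\begin{proposition}[Many characters, few dimensions]\label{mainprop}
Suppose that $A$ contains $0$ and has doubling at most $K$, and let $0 < \epsilon \leq 1$. Then
\begin{enumerate}
\item[(i)] $\displaystyle m(\Gamma_\epsilon) \geq \frac{1}{2K|A|}\Big(\frac{\epsilon}{129K^2}\Big)^{128K^2}$;
\item[(ii)] the vectors $(\arg\gamma(a))_{a \in A}$, for $\gamma \in \Gamma_\epsilon$, span a subspace of $\R^A$ of dimension at most $32K$.
\end{enumerate}
\end{proposition}

\emph{Notation and Tools.} Theorem \ref{mainthm} is invariant under translation, so from now on we assume that $0 \in A$. We put $S := A+A$, so that $A \subseteq S$ and $|S| \leq K|A|$. The average over a finite set $X$ is written $\E_{x \in X}$, and $1_X$ is the indicator function of $X$. For finitely supported $f : G \to \C$ we set $\widehat f(\gamma) := \sum_x f(x)\gamma(x)$. \emph{Parseval's identity} states that
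\[ \int_{\widehat G} |\widehat f|^2\,dm = \sum_{x \in G}|f(x)|^2. \]
Beyond this we use only finite-dimensional linear algebra and the \emph{packing bound}: a ball of radius $\rho$ in an $n$-dimensional real normed space contains at most $(1+2\rho/\delta)^n$ points at mutual distances greater than $\delta$. Indeed, the balls of radius $\delta/2$ about such points are disjoint and lie in a ball of radius $\rho+\delta/2$, and one compares volumes.

\section{A trace argument.}\label{sec2}

In this section we carry out Step 1. Let $L^2(S)$ be the space of functions $F : S \to \C$ with the inner product $\langle F,F'\rangle := \E_{s \in S}F(s)\overline{F'(s)}$ and associated norm $\|\cdot\|_2$. Write $\|F\|_\infty := \max_{s \in S}|F(s)|$. For $a \in A$ define
\[ TF(a) := \E_{b \in A}F(a+b). \]
With $u_a := \frac{|S|}{|A|}1_{a+A}$, we have
\begin{equation}\label{ua}
TF(a) = \langle F,u_a\rangle \qquad\text{and}\qquad \|u_a\|_2^2 = |S|/|A| \leq K.
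\end{equation}
Call $F$ \emph{$M$-controlled} if, for all $a,b \in A$,
\begin{equation}\label{control}
|F(a+b)| \leq |F(a)|+|F(b)| \quad\text{and}\quad |F(a)| \leq M\big(|TF(a)|+|TF(0)|\big).
\end{equation}
Our main lemma bounds a dimension by a trace, a classical device familiar from the proof of the Peter--Weyl theorem.

\begin{lemma}[Few coordinates suffice]\label{trace}
Let $M \geq 1$ and $R := 32M^2K$. There is an orthogonal projection $\Pi$ on $L^2(S)$, of rank at most $R$, such that every $M$-controlled function $F$ satisfies
\[ \|F\|_\infty \leq R\|\Pi F\|_2. \]
\end{lemma}

\begin{proof}
For each $s \in S$ fix $a_s,b_s \in A$ with $s = a_s+b_s$. Consider the positive semidefinite Hermitian forms
\[ Q_s(F) := 4M^2\big(|TF(a_s)|^2+|TF(b_s)|^2+2|TF(0)|^2\big), \qquad Q := \E_{s \in S}Q_s \]
on $L^2(S)$. The form $F \mapsto |\langle F,u\rangle|^2$ has trace $\|u\|_2^2$. So by \eqref{ua} each $Q_s$, and hence also $Q$, has trace at most $16M^2K = R/2$. In particular all their eigenvalues are at most $R/2$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $Q$ with eigenvalue at least $1/2$. By the trace bound, its rank is at most $R$.

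If $F$ is $M$-controlled, then \eqref{control} and the Cauchy--Schwarz inequality give
\begin{equation}\label{pointwise}
|F(s)|^2 \leq M^2\big(|TF(a_s)|+|TF(b_s)|+2|TF(0)|\big)^2 \leq Q_s(F)
\end{equation}
for every $s \in S$. Averaging over $s$, we get
\[ \|F\|_2^2 \leq Q(F) \leq \tfrac R2\|\Pi F\|_2^2 + \tfrac12\|F\|_2^2, \]
and so $\|F\|_2^2 \leq R\|\Pi F\|_2^2$. Returning to \eqref{pointwise}, we conclude that
\[ |F(s)|^2 \leq Q_s(F) \leq \tfrac R2\|F\|_2^2 \leq R^2\|\Pi F\|_2^2. \qedhere \]
\end{proof}

We shall apply this to two kinds of function. Call $F \in L^2(S)$ \emph{additive} if $F(a+b) = F(a)+F(b)$ for all $a,b \in A$, and let $W$ be the complex vector space of additive functions. Let
\[ \Delta := \Big\{\gamma \in \widehat G : |\E_{a \in A}\gamma(a)|^2 \geq \frac{1}{2K}\Big\} \]
be the \emph{large spectrum} of $A$. We regard characters as elements of $L^2(S)$ by restriction.

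\begin{lemma}\label{examples}
Every $F \in W$ is $1$-controlled. If $\gamma,\gamma' \in \Delta$, then the function $F(s) = \gamma(s)-\gamma'(s)$ is $\sqrt{2K}$-controlled.
\end{lemma}

\begin{proof}
For $F \in W$ the first inequality in \eqref{control} is clear, and the second follows from $F(a) = TF(a)-TF(0)$.

For $F = \gamma-\gamma'$ the first follows from $F(a+b) = \gamma(b)F(a)+\gamma'(a)F(b)$. For the second, put $\lambda := \E_{b \in A}\gamma(b)$ and $\lambda' := \E_{b \in A}\gamma'(b)$. Then $TF(a) = \lambda\gamma(a)-\lambda'\gamma'(a)$ and $TF(0) = \lambda-\lambda'$, so that
\[ \lambda F(a) = TF(a)-\gamma'(a)TF(0). \]
Since $|\lambda|^{-1} \leq \sqrt{2K}$, we are done.
\end{proof}

\section{Finding many characters.}\label{sec3}

Here we deduce Proposition \ref{mainprop}. The only further ingredient is the standard fourth-moment estimate for the large spectrum.

\begin{lemma}\label{spectrum}
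We have $m(\Delta) \geq 1/(2K|A|)$.
\end{lemma}

\begin{proof}
Let $r(s)$ be the number of pairs $(a,b) \in A^2$ with $a+b = s$, so that $\widehat r = (\widehat{1_A})^2$. By Parseval and Cauchy--Schwarz,
\[ \int |\widehat{1_A}|^4\,dm = \sum_{s \in S}r(s)^2 \geq \frac{|A|^4}{|S|} \geq \frac{|A|^3}{K}. \]
The complement of $\Delta$ contributes at most $\frac{|A|^2}{2K}\int|\widehat{1_A}|^2\,dm = \frac{|A|^3}{2K}$ to the left-hand side, and $\Delta$ contributes at most $|A|^4m(\Delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
(i) Apply Lemma \ref{trace} with $M = \sqrt{2K}$, so that $R = 64K^2$. Suppose that $\gamma_1,\dots,\gamma_N \in \Delta$ satisfy
\begin{equation}\label{separated}
\max_{a \in A}|\gamma_j(a)-\gamma_k(a)| > \epsilon \qquad \text{whenever } j \neq k.
\end{equation}
By Lemmas \ref{trace} and \ref{examples}, the points $\Pi\gamma_j$ are more than $\epsilon/R$ apart. They lie in the unit ball of the range of $\Pi$, which has real dimension at most $2R$. The packing bound gives
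\[ N \leq (1+2R/\epsilon)^{2R} \leq (129K^2/\epsilon)^{128K^2}. \]
Take such a family with $N$ maximal. Every $\gamma \in \Delta$ is then within $\epsilon$ of some $\gamma_j$ at all points of $A$, which says that $\gamma \in \gamma_j\Gamma_\epsilon$. Hence $m(\Delta) \leq Nm(\Gamma_\epsilon)$, and (i) follows from Lemma \ref{spectrum}.

(ii) Apply Lemma \ref{trace} with $M = 1$. By Lemma \ref{examples} the resulting projection is injective on $W$, so $\dim W \leq 32K$. If $\gamma \in \Gamma_\epsilon$ then $|\arg\gamma(a)| \leq \pi/3$ for all $a \in A$, and therefore $\arg\gamma(a+b) = \arg\gamma(a)+\arg\gamma(b)$ for all $a,b \in A$. Thus $\arg\gamma \in W$. Real vectors which are independent over $\R$ remain so over $\C$, and (ii) follows.
\end{proof}

\section{Bohr sets and lattices.}\label{sec4}

This section contains two known lemmas, with their proofs. For $\Gamma \subseteq \widehat G$ define the \emph{Bohr set}
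\[ B(\Gamma) := \{x \in G : |\arg\gamma(x)| \leq 1 \text{ for all } \gamma \in \Gamma\}. \]
The first lemma says that a large set of characters has a small Bohr set. Parseval's identity is used in the same way in \cite[\S6]{sanders-lca}.

\begin{lemma}\label{bohr}
If $\Gamma \subseteq \widehat G$ is closed and $m(\Gamma) > 0$, then $|B(\Gamma)| \leq 4/m(\Gamma)$.
\end{lemma}

\begin{proof}
Let $X$ be any finite subset of $B(\Gamma)$. For $\gamma \in \Gamma$ we have $\operatorname{Re}\widehat{1_X}(\gamma) \geq |X|\cos 1 \geq |X|/2$. So Parseval gives $|X| \geq m(\Gamma)|X|^2/4$.
\end{proof}

The second is the basis reduction of Hermite and Korkine--Zolotarev; for general norms compare \cite{ls}. A \emph{lattice} in a finite-dimensional real normed space is a discrete subgroup which spans the space.

\begin{lemma}[Reduced bases]\label{basis}
A lattice $\Lambda$ in a $d$-dimensional real normed space $V$ has a $\Z$-basis $v_1,\dots,v_d$ such that, for all integers $l_1,\dots,l_d$,
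\[ \sum_{j=1}^d |l_j|\,\|v_j\| \leq (4^d-1)\Big\|\sum_{j=1}^d l_jv_j\Big\|. \]
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d = 0$ being trivial. Let $v_1$ be a shortest non-zero vector of $\Lambda$, so that $\Lambda \cap \R v_1 = \Z v_1$. Give $V/\R v_1$ the quotient norm, and let $\Lambda'$ be the image of $\Lambda$ in it.

Let $w \in \Lambda'$ be non-zero. Its preimage in $V$ is a line containing a point of norm $\|w\|$, and the points of $\Lambda$ on this line are spaced $\|v_1\|$ apart. So $w$ has a lift $v \in \Lambda$ with
\[ \|v\| \leq \|w\|+\tfrac12\|v_1\| \leq \|w\|+\tfrac12\|v\|, \]
that is, with $\|v\| \leq 2\|w\|$. In particular $\|w\| \geq \frac12\|v_1\|$, so $\Lambda'$ is a lattice.

Take the basis of $\Lambda'$ given by the inductive hypothesis and lift it in this way to $v_2,\dots,v_d$. Then $v_1,\dots,v_d$ is a basis of $\Lambda$. Put $y := \sum_j l_jv_j$ and $c := 4^{d-1}-1$. The image of $y$ in the quotient has norm at most $\|y\|$, so
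\[ \sum_{j \geq 2}|l_j|\,\|v_j\| \leq 2c\|y\|. \]
The triangle inequality now gives $|l_1|\,\|v_1\| \leq (1+2c)\|y\|$. Adding these bounds completes the induction, since $4c+1 \leq 4^d-1$.
\end{proof}

\section{A lifting argument.}\label{sec5}

We can now prove Theorem \ref{mainthm}. As in \cite{sanders-survey}, we pass from $G$ to a real vector space by taking arguments of characters.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Set $\epsilon := 8^{-32K}$ and $\Gamma := \Gamma_\epsilon$. Since $8K \leq 8^K$ and $129K^2 \leq 8^{3K}$, Proposition \ref{mainprop}(i) and Lemma \ref{bohr} give
\begin{equation}\label{size}
|B(\Gamma)| \leq 8K(129K^2/\epsilon)^{128K^2}|A| \leq 8^{4481K^3}|A| \leq \exp(10^4K^3)|A|.
\end{equation}
For $a \in A$ define $\theta_a : \Gamma \to \R$ by $\theta_a(\gamma) := \arg\gamma(a)$. Let $V$ be the real span of these functions, with the supremum norm, and let $\Lambda$ be the additive group which they generate. Row rank equals column rank, so Proposition \ref{mainprop}(ii) shows that $d := \dim V \leq 32K$. Also $\|\theta_a\| \leq 2\epsilon$, because $|\arg z| \leq 2|z-1|$ when $|z| = 1$.

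Say that $x \in G$ \emph{represents} $v \in \Lambda$ if $\gamma(x) = e^{iv(\gamma)}$ for all $\gamma \in \Gamma$. This relation respects sums and differences, and $a$ represents $\theta_a$. So every $v \in \Lambda$ has a representative, and the representatives of $0$ form a subgroup $H$ of $G$. We make the following observation.
\begin{itemize}
\item[$(*)$] If $x$ represents $v$ and $\|v\| \leq 1$, then $v(\gamma) = \arg\gamma(x)$ for all $\gamma \in \Gamma$. Hence $x \in B(\Gamma)$, and $x$ determines $v$.
\end{itemize}
In particular the unit ball of $V$ contains at most $|B(\Gamma)| < \infty$ points of $\Lambda$, and so $\Lambda$ is a lattice.

Let $v_1,\dots,v_d$ be the basis from Lemma \ref{basis}, and let $x_j$ represent $v_j$. Write $\theta_a = \sum_j l_j(a)v_j$ with $l_j(a) \in \Z$, put $L_j := \max_{a \in A}|l_j(a)|$, and define
\[ P := \{l_1x_1+\dots+l_dx_d : l_j \in \Z,\ |l_j| \leq L_j\}. \]
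For $a \in A$ the element $a-\sum_j l_j(a)x_j$ represents $0$. Therefore $A \subseteq P+H$.

Lemma \ref{basis}, applied to the vectors $\theta_a$, gives $L_j\|v_j\| \leq 4^d \cdot 2\epsilon$ for each $j$. So if $|l_j| \leq L_j$ and $h \in H$, then $x = \sum_j l_jx_j+h$ represents the vector $v = \sum_j l_jv_j$, which satisfies
\[ \|v\| \leq 2d\,4^d\epsilon \leq 8^d\epsilon \leq 1. \]
By $(*)$, the element $x$ lies in $B(\Gamma)$ and determines $v$. It therefore determines $l_1,\dots,l_d$, and then $h$. Thus $P$ is proper, the sum $P+H$ is direct, and $P+H \subseteq B(\Gamma)$. In view of \eqref{size}, the theorem is proved.
\end{proof}

\section{Further remarks on the bounds.}\label{sec6}

Nothing in this section is needed for Theorem \ref{mainthm}. We show that a second trace computation gives the best possible dimension, and that the size can be reduced a little.

The first statement is a form of Freiman's dimension lemma \cite{freiman}. The operator in the proof conditions one summand on the sum and back again; such operators are familiar in the study of the central limit theorem, see for example \cite{johnson}.

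\begin{proposition}\label{sharp}
We have $\dim W \leq 2K-2$.
\end{proposition}

\begin{proof}
For $s \in S$ put $A_s := A \cap (s-A)$, and define an operator $U$ on $\C^A$ by
\[ Uf(a) := \E_{b \in A}\,\E_{a' \in A_{a+b}}f(a'). \]
This is $1/|A|$ times the sum, over $s \in S$, of the orthogonal projections onto the lines $\C 1_{A_s}$. So $U$ is positive semidefinite with trace $|S|/|A| \leq K$. It fixes the constant functions.

Given $F \in W$, define $f$ on $A$ by $f := F-\E_{a \in A}F(a)$. The linear map $F \mapsto f$ is injective, because $F(0) = 0$ and $F$ is determined by its values on $A$. If $s = a+b$, then $a' \mapsto s-a'$ permutes $A_s$, and $f(a')+f(s-a') = f(a)+f(b)$ for $a' \in A_s$. So the average of $f$ over $A_s$ is $\frac12(f(a)+f(b))$. Averaging over $b$ gives $Uf = \frac12f$. The trace of $U$ is therefore at least $1+\frac12\dim W$.
\end{proof}

\begin{proposition}\label{better}
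In Theorem \ref{mainthm} one may take the dimension to be at most $2K-2$ and the size to be at most $\exp(CK^2\log 2K)|A|$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
By Proposition \ref{sharp}, the bound $32K$ in Proposition \ref{mainprop}(ii) improves to $2K-2$. The argument of \S\ref{sec5} then works with $\epsilon = 8^{-2K}$. It gives a coset progression of dimension at most $2K-2$ and size at most $4/m(\Gamma_\epsilon)$.

If $\gamma_1,\dots,\gamma_N \in \Gamma_1$ satisfy \eqref{separated}, then the vectors $(\arg\gamma_j(a))_{a \in A}$ are more than $\epsilon$ apart in the supremum norm. They have norm at most $\pi/3$ and span at most $2K$ dimensions, so the packing bound gives $N \leq (4/\epsilon)^{2K}$. Taking $N$ maximal, as in \S\ref{sec3}, we obtain $m(\Gamma_\epsilon) \geq (\epsilon/4)^{2K}m(\Gamma_1)$. Proposition \ref{mainprop}(i), applied to $\Gamma_1$, now yields
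\[ 4/m(\Gamma_\epsilon) \leq 8K\,(4 \cdot 8^{2K})^{2K}(129K^2)^{128K^2}|A|, \]
which is of the stated form.
\end{proof}

The dimension $2K-2$ is attained whenever $2K$ is an integer. Indeed, the set $A = \{0,e_1,\dots,e_d\} \subseteq \Z^d$ has $|A+A| = (1+d/2)|A|$, and it lies in no finite coset progression of dimension less than $d$.

\begin{thebibliography}{99}

\bibitem{chang} M.-C.~Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem{cs} K.~Cwalina and T.~Schoen, \emph{A linear bound on the dimension in Green--Ruzsa's theorem}, J. Number Theory \textbf{133} (2013), 1262--1269.

\bibitem{freiman} G.~A.~Freiman, \emph{Foundations of a structural theory of set addition}, Translations of Mathematical Monographs \textbf{37}, Amer. Math. Soc., Providence, RI, 1973.

\bibitem{gr} B.~J.~Green and I.~Z.~Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. London Math. Soc. (2) \textbf{75} (2007), 163--175; arXiv:math/0505198.

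\bibitem{johnson} O.~Johnson, \emph{Maximal correlation and the rate of Fisher information convergence in the central limit theorem}, IEEE Trans. Inform. Theory \textbf{66} (2020), 4992--5002.

\bibitem{ls} L.~Lov\'asz and H.~E.~Scarf, \emph{The generalized basis reduction algorithm}, Math. Oper. Res. \textbf{17} (1992), 751--764.

\bibitem{raghavan} R.~Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217.

\bibitem{ruzsa} I.~Z.~Ruzsa, \emph{Generalized arithmetical progressions and sumsets}, Acta Math. Hungar. \textbf{65} (1994), 379--388.

\bibitem{sanders-lca} T.~Sanders, \emph{A Freiman-type theorem for locally compact abelian groups}, Ann. Inst. Fourier \textbf{59} (2009), 1321--1335; arXiv:0710.2545.

\bibitem{sanders-br} T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{sanders-survey} T.~Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. \textbf{50} (2013), 93--127; arXiv:1212.0458.

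\bibitem{schoen} T.~Schoen, \emph{Near optimal bounds in Freiman's theorem}, Duke Math. J. \textbf{158} (2011), 1--12.

\bibitem{tv} T.~Tao and V.~H.~Vu, \emph{Additive combinatorics}, Cambridge Studies in Advanced Mathematics \textbf{105}, Cambridge University Press, 2006.

\bibitem{tv-john} T.~Tao and V.~H.~Vu, \emph{John-type theorems for generalized arithmetic progressions and iterated sumsets}, Adv. Math. \textbf{219} (2008), 428--449.

\end{thebibliography}

\end{document}
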